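\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\dist}{dist}
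\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wid}{wid}

\title{On the Fibers of the Attractor for the\\ Semi-Dissipative Boussinesq Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the weak sigma-attractor that Biswas, Foias and Larios attached to the periodic 2D Boussinesq system with viscosity and without thermal diffusion. We prove that every mean-free square-integrable function is the temperature of some point of the attractor, which settles their three questions on its temperature projection. The velocities lying over one temperature form a compact set whose $\epsilon$-entropy is $O(\log^2(1/\epsilon))$. We also prove backward uniqueness in the whole energy space, so that the attractor carries a flow. At small Grashof number, and under a logarithmic restriction on a higher Lebesgue norm of the temperature, the attractor is a Lipschitz graph that attracts exponentially in the strong topology.

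\medskip\noindent
{\sc R\'esum\'e.} Nous montrons que toute fonction de carr\'e int\'egrable et de moyenne nulle est la temp\'erature d'un point du sigma-attracteur faible du syst\`eme de Boussinesq semi-dissipatif. Nous estimons l'entropie des fibres, et nous \'etablissons l'unicit\'e r\'etrograde dans l'espace d'\'energie ainsi que, sous une condition de petitesse, l'attraction forte.
\end{abstract}

\tableofcontents

% =====================================================================
\section{Introduction}
% =====================================================================

In a viscous fluid whose temperature is transported without diffusion, only one of the two unknowns is damped. The velocity forgets the size of its initial value, while the temperature keeps its distribution function forever. Such a system has no compact global attractor, and it is not clear in advance which states can be seen after a long time.

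For the periodic 2D Boussinesq system of this type, Biswas, Foias and Larios \cite{BFL} proposed the \emph{weak sigma-attractor} $\cA$, the union of all bounded complete trajectories. Their main theorem \cite[Theorem 5.1]{BFL} says that $\cA$ is an invariant, weakly connected set with empty interior, that it is the union of weakly compact sets $\cA_r$, and that it attracts bounded sets in the weak topology. It also gives a tracking property on finite time intervals. The points of $\cA$ exhibited there are steady states whose temperature depends on one variable. In \cite[Section 8]{BFL} the authors asked whether the set $P_\theta\cA$ of temperatures on the attractor has empty interior, whether it is a proper subset of $L^2$, and whether it is dense. They also asked whether $\cA$ has a pancake-like structure, and whether the sets $\cA_r$ are finite-dimensional in any sense.

The closest later work is that of He and Sun \cite{HS}, who established the pancake-like structure and proved that the velocity is attracted strongly in $\h^1$. Time-uniform $\h^2$ bounds for the velocity of smoother solutions are due to Ju \cite{Ju}; see also Kukavica and Wang \cite{KW}. To our knowledge, the questions on $P_\theta\cA$ and on finite dimensionality have remained open.

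We show that $P_\theta\cA=L^2$, so the answers to the first three questions are no, no and yes. The attractor is thus fibered over the whole temperature space, and the effect of dissipation is to make the fibers thin. On $\cA_r$, the temperature and $n$ Fourier modes of the velocity determine the velocity up to an error $e^{-cn}$. If the temperature lies in $L^q$ for some $q>2$, then the temperature and the past of finitely many modes determine it exactly. In contrast, the set of all velocities in $\cA_r$ has $n$-width asymptotic to $2r/n$. These results hold at every Grashof number. At small Grashof number, with a mild restriction on an $L^q$ norm, we obtain exponential attraction of the pair (velocity, temperature) in the norm of $\h^2\times L^2$, and tracking in that norm as $t\to\infty$. The bound on the fibers comes from a quantitative form of backward uniqueness. That property was proved in \cite[Theorem 3.1]{BFL} for solutions in $\h^3\times\h^3$, and we prove it for all solutions of finite energy.

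Several of our tools are borrowed. Subtracting from the velocity the part that is slaved to the temperature is the diagonalization device of Hmidi, Keraani and Rousset \cite{HKR}; compare \cite{KW}. Larios, Lunasin and Titi \cite{LLT} measured temperature differences in $\h^{-1}$ to prove forward uniqueness. Our backward uniqueness argument follows Bardos and Tartar \cite{BT} and modifies the hybrid quotient of \cite{BFL}. The comparison of a Dirichlet quotient with a logarithm is due to Kukavica \cite{Ku}, and Pinto de Moura and Robinson \cite{PR} used it to approximate parabolic attractors with exponential accuracy. Boundary value problems in time and cone inequalities are standard in the theory of inertial manifolds \cite{FST,Ze}, and determining modes go back to Foias and Prodi \cite{FP}.

Section \ref{sec_prelim} fixes notation and collects a priori bounds. Section \ref{sec_BU} treats backward uniqueness. Section \ref{sec_att} recalls the attractor and defines its fibers. The main theorem is stated and proved in Section \ref{sec_main}, and Section \ref{sec_small} deals with small Grashof numbers. Section \ref{sec_open} lists what we leave open. Two routine proofs are placed in Section \ref{sec_app}.

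\subsection{The system}

We work on $\Omega=(\nR/2\pi\nZ)^2$ with mean-free unknowns $\bu$ and $\theta$ satisfying
\begin{subequations}\label{Bouss}
\begin{align}
\partial_t\bu+(\bu\cdot\nabla)\bu+\nabla p&=\triangle\bu+\theta\be_2,\qquad \nabla\cdot\bu=0,\\
\partial_t\theta+\nabla\cdot(\theta\bu)&=0,
\end{align}
\end{subequations}
where $\be_2=(0,1)$. The system of \cite{BFL} has viscosity $\nu$, gravity $g$ and period $2\pi/\kappa_0$. It becomes \eqref{Bouss} when length, time, velocity and temperature are measured in the units $\kappa_0^{-1}$, $(\nu\kappa_0^2)^{-1}$, $\nu\kappa_0$ and $\nu^2\kappa_0^3/g$. The $L^2$ norm of the rescaled temperature is the Grashof number $G=g\|\theta_0\|_{L^2}/(\nu^2\kappa_0^2)$. The parameter $r$ used below is therefore a bound for $G$.

% =====================================================================
\section{Notation and Preliminaries}\label{sec_prelim}
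% =====================================================================

The spaces $L^2$ and $\h^s$ consist of mean-free functions. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the $L^2$ norm and inner product, and $\|\phi\|_s=\|(-\triangle)^{s/2}\phi\|$. As usual, $H$ and $V$ are the divergence-free fields in $L^2$ and $\h^1$, $P_\sigma$ is the Leray projection, $A=-\triangle$ is the Stokes operator, and $B(\bu,\bw)=P_\sigma((\bu\cdot\nabla)\bw)$. The projection onto the frequencies $|\bk|\le N$ is denoted by $P_N$. A prime denotes a time derivative. The positive constants $C$ and $c$ may change from line to line and depend only on their subscripts.

We use the Ladyzhenskaya, Agmon and interpolation inequalities
\begin{equation}\label{interp}
\|\phi\|_{L^4}^2\le C\|\phi\|\|\phi\|_1,\qquad
\|\phi\|_{L^\infty}^2\le C\|\phi\|\|\phi\|_2,\qquad
\|\phi\|_2\le\|\phi\|^{1/5}\|\phi\|_{5/2}^{4/5}.
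\end{equation}
For $N\ge2$, the Cauchy--Schwarz inequality applied to the Fourier series gives the bounds of Brezis--Gallouet type
\begin{equation}\label{BG}
\|P_N\phi\|_{L^\infty}\le C\sqrt{\log N}\,\|\phi\|_1,\qquad
\|\phi-P_N\phi\|_{L^\infty}\le CN^{-1}\|\phi\|_2 .
\end{equation}

\subsection{Known Results}

\begin{theorem}[{\cite{DP}; see \cite{LLT} and \cite[Theorem 2.2]{BFL}}]\label{thm_wp}
For $(\bu_0,\theta_0)\in H\times L^2$, system \eqref{Bouss} has a unique weak solution with $\bu\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$ and $\theta\in C([0,\infty);L^2)$. If $\bu_0\in V$, then $\bu\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);\h^2)$.
\end{theorem}

The corresponding semigroup is denoted by $S(t)$.

\begin{proposition}[\cite{DL}]\label{prop_DL}
Let $I$ be a compact interval and $\bb\in L^1(I;V)$. Given a datum in $L^2$ at either endpoint of $I$, the equation $\partial_t\theta+\nabla\cdot(\theta\bb)=0$ has a unique weak solution in $L^\infty(I;L^2)$. This solution belongs to $C(I;L^2)$, and its distribution function does not depend on time. In particular, all its $L^q$ norms are constant.
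\end{proposition}

For $\bbf\in L^\infty(0,T;H)$ and initial data in $H$, the periodic 2D Navier--Stokes equation $\bu'+A\bu+B(\bu,\bu)=\bbf$ has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$; see \cite{CF}. Since $\ip{B(\bu,\bu)}{\bu}=\ip{B(\bu,\bu)}{A\bu}=0$, it satisfies
\begin{equation}\label{energy}
(\|\bu\|^2)'+\|\bu\|_1^2\le\|\bbf\|^2,\qquad
(\|\bu\|_1^2)'+\|\bu\|_2^2\le\|\bbf\|^2,
\end{equation}
the second inequality holding from any time at which $\bu\in V$. Consider a solution of \eqref{Bouss} with $\|\theta_0\|\le r$. The first inequality provides a time in $(0,1)$ at which $\|\bu\|_1^2\le r^2+\|\bu_0\|^2$. The second then gives
\begin{equation}\label{absorb}
\|\bu(t)\|_1^2\le r^2+e^{1-t}\|\bu_0\|^2,\qquad t\ge1.
\end{equation}

\subsection{A Functional Form for the Corrected Velocity}

Let $\Lambda\theta:=A^{-1}P_\sigma(\theta\be_2)$ be the steady Stokes flow driven by $\theta$. Then $\|\Lambda\theta\|_{s+2}\le\|\theta\|_s$ for all $s$. The \emph{corrected velocity} $\bv:=\bu-\Lambda\theta$ satisfies
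\begin{equation}\label{veq}
\bv'+A\bv=\bF:=-B(\bu,\bu)+\Lambda\nabla\cdot(\theta\bu).
\end{equation}
The following smoothing estimate is proved in Section \ref{app_reg}.

\begin{lemma}\label{lem_reg}
Let $r>0$, $0<\tau\le1$ and $0\le s<3$. If a solution satisfies $\|\theta\|\le r$ and $\|\bu\|_1\le2r$ on $[t_0,\infty)$, then $\|\bv\|_s\le C_{s,\tau}\,r(1+r)^7$ on $[t_0+3\tau,\infty)$.
\end{lemma}

Fix an absolute constant $C_*$ such that, for $\tau=1$, Lemma \ref{lem_reg} bounds $\|\theta\|+\|\bu\|_2+\|\bv\|_{5/2}$ by $M_r:=C_*r(1+r)^7$.

\begin{definition}
A solution is \emph{$r$-regular} on an interval if, throughout that interval,
\[
\|\theta\|\le r,\qquad \|\bu\|_1\le2r,\qquad \|\theta\|+\|\bu\|_2+\|\bv\|_{5/2}\le M_r .
\]
\end{definition}

On such an interval $\bv$ is continuous in $\h^2$ by \eqref{interp}, and hence so is $\bu$. The equations then show that $\bu$ and $\bv$ are $C^1$ with values in $H$, and that $\theta$ is $C^1$ with values in $\h^{-1}$. This justifies all the differentiations below.

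\begin{remark}\label{rem_reg}
(a) Let $X\subset H\times L^2$ be bounded, with $\|\theta_0\|\le r$ on $X$. By \eqref{absorb} and Lemma \ref{lem_reg}, there is a time $t_X$ after which all solutions starting in $X$ are $r$-regular and satisfy $\|\bv\|_s\le C_{s,r}$ for every $s<3$.

(b) Given $\epsilon>0$, any solution is $r$-regular on $[\epsilon,\infty)$ for all large $r$. Indeed, $\bu(t_0)\in V$ for some $t_0<\epsilon/2$, and $\|\bu\|_1$ is bounded on $[t_0,\infty)$ by \eqref{energy}. Now apply Lemma \ref{lem_reg} with $\tau\le\epsilon/6$, and then increase $r$.
\end{remark}

% =====================================================================
\section{Backward Uniqueness in the Energy Space}\label{sec_BU}
% =====================================================================

For rough temperatures, the equation for the difference of two solutions gives no $L^2$ estimate. An estimate in $\h^{-1}$ is available, but it loses a logarithm, because $\h^2$ velocities need not be Lipschitz. We show that, in terms of the corrected velocity, this logarithm and a Dirichlet-type quotient obey a closed \emph{linear} system of differential inequalities.

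\begin{theorem}\label{thm_BU}
For every $T>0$, the map $S(T)$ is injective on $H\times L^2$.
\end{theorem}

For two solutions $(\bu_1,\theta_1)$ and $(\bu_2,\theta_2)$ we write, here and in the rest of the paper,
\[
\bw=\bu_1-\bu_2,\qquad \rho=\theta_1-\theta_2,\qquad \bz=\bw-\Lambda\rho,\qquad
\xi=(-\triangle)^{-1}\rho,\qquad d=\|\rho\|_{-1}=\|\nabla\xi\|.
\]
Note that $\|\bw-\bz\|_1\le d$.

\begin{lemma}\label{lem_diff}
Let both solutions be $r$-regular, and put $M=M_r$. Then $\bz'+A\bz=\bbf$ and $\frac12(d^2)'=d\,h$, where, at each time and for every $N\ge2$,
\begin{align}
\|\bbf\|&\le CM(d+\|\bz\|_1),\label{fest}\\
|h|&\le \|\nabla\bu_1\|_{L^\infty}\,d+\|\theta_2\bw\|,\label{h0}\\
|h|&\le CM\big(\sqrt{\log N}\,d+\|\bz\|_{L^\infty}\big)+CM^2/N,\label{h1}\\
|h|&\le CM\sqrt{\log N}\,(d+\|\bz\|_1)+CM^2/N.\label{h2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{veq},
\[
\bbf=-B(\bu_1,\bw)-B(\bw,\bu_2)+\Lambda\nabla\cdot(\rho\bu_1+\theta_2\bw).
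\]
The first two terms have norm at most $\|\bu_1\|_{L^\infty}\|\bw\|_1+\|\bw\|_{L^4}\|\nabla\bu_2\|_{L^4}\le CM\|\bw\|_1$. The third has norm at most $\|\nabla\cdot(\rho\bu_1+\theta_2\bw)\|_{-2}$. For $\|\phi\|_2=1$ we have
\[
|\ip{\rho\bu_1+\theta_2\bw}{\nabla\phi}|
\le d\,\|\nabla(\bu_1\cdot\nabla\phi)\|+\|\theta_2\|\|\bw\|_{L^4}\|\nabla\phi\|_{L^4}
\le CM(d+\|\bw\|_1).
\]
This proves \eqref{fest}.

Next, test $\rho'+\nabla\cdot(\rho\bu_1+\theta_2\bw)=0$ with $\xi$. Using $\rho=-\triangle\xi$ and $\nabla\cdot\bu_1=0$, an integration by parts gives
\begin{equation}\label{dident}
\tfrac12(d^2)'=\int_\Omega\big((\nabla\xi\cdot\nabla)\bu_1\big)\cdot\nabla\xi\,d\bx+\int_\Omega\theta_2\,\bw\cdot\nabla\xi\,d\bx .
\end{equation}
Let $h$ be the right-hand side divided by $d$, with $h=0$ when $d=0$. Then \eqref{h0} is clear. Splitting $\bu_1$ at frequency $N$ and using $\|\nabla\xi\|_{L^4}^2\le Cd\|\rho\|\le CMd$, we bound the first integral by
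\[
\|\nabla P_N\bu_1\|_{L^\infty}d^2+\|\bu_1-P_N\bu_1\|_1\|\nabla\xi\|_{L^4}^2
\le CM\sqrt{\log N}\,d^2+CM^2d/N .
\]
The second integral is at most $Md\,(\|\bz\|_{L^\infty}+\|\Lambda\rho\|_{L^\infty})$, and \eqref{BG} gives $\|\Lambda\rho\|_{L^\infty}\le C\sqrt{\log N}\,d+CM/N$. This proves \eqref{h1}. Applying \eqref{BG} to $\bz$ as well yields \eqref{h2}.
\end{proof}

For two $r$-regular solutions, set $E=\|\bz\|^2+d^2\le8M_r^2$. Where $E>0$, define
\begin{equation}\label{defQ}
\ell=\log\frac{32M_r^2}{E}\ge\log4,\qquad Q=\frac{\|\bz\|_1^2}{E}.
\end{equation}

\begin{lemma}\label{lem_system}
Wherever $E>0$,
\begin{equation}\label{system}
Q-C_r\ell\le\ell'\le3Q+C_r\ell,\qquad Q'\le C_r(Q+\ell).
\end{equation}
\end{lemma}

\begin{proof}
At each time we use Lemma \ref{lem_diff} with $N=e^{\ell/2}\ge2$, for which $M_r/N\le\sqrt E$. We have
\begin{equation}\label{Eprime}
\tfrac12E'=-\|\bz\|_1^2+\ip{\bbf}{\bz}+d\,h,\qquad
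\tfrac12(\|\bz\|_1^2)'=-\|A\bz\|^2+\ip{\bbf}{A\bz}.
\end{equation}
By \eqref{fest} and \eqref{h2}, $\|\bbf\|^2+h^2\le C_r\ell(1+Q)E$. Since $\ell'=-E'/E$ and $\ell\ge1$,
\[
|\ell'-2Q|\le2\Big(\frac{\|\bbf\|^2+h^2}{E}\Big)^{1/2}\le C_r\sqrt{\ell(1+Q)}\le Q+C_r\ell .
\]
This is the first assertion.

For the second, put
\[
D:=\|A\bz-Q\bz\|^2+Q^2d^2=\|A\bz\|^2-Q\|\bz\|_1^2 .
\]
From \eqref{Eprime} and Young's inequality,
\begin{equation}\label{Qprime}
EQ'=(\|\bz\|_1^2)'-QE'=-2D+2\ip{\bbf}{A\bz-Q\bz}-2Qd\,h\le-D+\|\bbf\|^2+h^2 .
\end{equation}
The previous bound on $h$ would produce the nonlinear term $\ell Q$ here, so we use \eqref{h1} instead. Since $\|A\bz\|\le\sqrt D+Q\sqrt E$, Agmon's inequality gives $\|\bz\|_{L^\infty}^2\le C(\sqrt{ED}+QE)$. Therefore
\[
\|\bbf\|^2+h^2\le C_r\big((Q+\ell)E+\sqrt{ED}\big)\le D+C_r(Q+\ell)E .
\]
Substituting in \eqref{Qprime} completes the proof.
\end{proof}

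\begin{proof}[Proof of Theorem \ref{thm_BU}]
Suppose that two solutions with different initial data agree at time $T$. By continuity they differ at some $t_0\in(0,T)$. By Remark \ref{rem_reg}(b), both are $r$-regular on $[t_0,T]$ for some $r$. Let $t_1$ be the first zero of $E$ after $t_0$. On $[t_0,t_1)$, \eqref{system} gives
\begin{equation}\label{sum}
(Q+\ell)'\le C_r(Q+\ell).
\end{equation}
Hence $\ell$ is bounded on $[t_0,t_1)$, which contradicts $E(t_1)=0$.
\end{proof}

\begin{proposition}\label{prop_log}
For two distinct solutions that are $r$-regular on all of $\nR$,
\begin{equation}\label{logdir}
Q(t)\le C_r\,\ell(t)\quad\text{and}\quad \ell(t)\ge e^{-C_r|t|}\ell(0),\qquad t\in\nR .
\end{equation}
\end{proposition}

\begin{proof}
By Theorems \ref{thm_wp} and \ref{thm_BU}, $E$ never vanishes. Since $\ell'\ge-C_r\ell$, we have $\ell(s)\le C_r\ell(t)$ for $s\in[t-1,t]$. Integrating $Q\le\ell'+C_r\ell$ therefore gives
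\[
\int_{t-1}^t(Q+\ell)\,ds\le C_r\ell(t).
\]
By \eqref{sum}, $Q(t)\le C_r(Q+\ell)(s)$ for all $s\in[t-1,t]$. Averaging over $s$ proves the first inequality. Together with \eqref{system} it gives $|\ell'|\le C_r\ell$, and the second inequality follows.
\end{proof}

% =====================================================================
\section{The Weak Sigma-Attractor and Its Fibers}\label{sec_att}
% =====================================================================

A \emph{complete trajectory} is a map $y:\nR\to H\times L^2$ with $S(t)y(s)=y(s+t)$ for all $s\in\nR$ and $t\ge0$.

\begin{definition}[\cite{BFL}]
The \emph{weak sigma-attractor} $\cA$ is the union of all complete trajectories that are bounded in $H\times L^2$. Let $B_r=\{(\bu,\theta):\|\bu\|\le2r,\ \|\theta\|\le r\}$. The \emph{local attractor} $\cA_r$ is the set of weak limits of sequences $S(t_n)y_n$ with $y_n\in B_r$ and $t_n\to\infty$.
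\end{definition}

We need the following part of the known theory.

\begin{theorem}[{\cite[Theorem 5.1 and Proposition 5.3]{BFL}}]\label{thm_BFL}
Each $S(t)$ is weakly continuous on bounded subsets of $H\times L^2$. Each $\cA_r$ is a weakly compact subset of $B_r$, and $\cA=\bigcup_{r\geq 0}\cA_r$.
\end{theorem}

Along a bounded complete trajectory $y$, the norm $\|\theta\|$ is constant. Applying \eqref{absorb} from a starting time that tends to $-\infty$ gives $\|\bu\|_1\le\|\theta\|$. If $\|\theta\|\le r$, the trajectory thus stays in $B_r$, and $y(0)=S(n)y(-n)$ belongs to $\cA_r$. Hence
\begin{equation}\label{Ar}
\cA_r=\{(\bu,\theta)\in\cA:\|\theta\|\le r\},\qquad \|\bu\|_1\le r\ \text{ on }\cA_r .
\end{equation}
By Lemma \ref{lem_reg}, complete trajectories in $\cA_r$ are $r$-regular on $\nR$.

\begin{definition}
Write $P_{\bu}(\bu,\theta)=\bu$ and $P_\theta(\bu,\theta)=\theta$. The \emph{fiber} of $\cA$ over $\theta\in L^2$ is
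\[
\cA(\theta):=\{\bu\in H:(\bu,\theta)\in\cA\}.
\]
\end{definition}

If two $r$-regular solutions have the same temperature at some time, then $\bw=\bz$ at that time. By \eqref{interp},
\begin{equation}\label{samefiber}
\|\bw\|_{5/2}\le2M_r\quad\text{and}\quad \|\bw\|_2\le(2M_r)^{4/5}\|\bw\|^{1/5}\qquad\text{whenever }\rho=0 .
\end{equation}

We measure the size of a set $Y$ of velocities in two ways. The number $\mathcal N_\epsilon(Y)$ is the least number of sets of $\h^2$-diameter at most $\epsilon$ that cover $Y$. The Kolmogorov width $\wid_n(Y)$ is the infimum of $\sup_{\bu\in Y}\dist_H(\bu,W)$ over subspaces $W\subset H$ of dimension at most $n$. For two sets, $\dist$ denotes the Hausdorff semi-distance.

% =====================================================================
\section{Structure of the Attractor}\label{sec_main}
% =====================================================================

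We can now state the main theorem. It involves no smallness assumption.

\begin{theorem}\label{thm_main}
For every $r>0$, the following statements hold.
\begin{itemize}
\item[(i)] Every fiber is non-empty. Thus $P_\theta\cA=L^2$, and $P_\theta\cA_r$ is the closed ball of radius $r$ in $L^2$.

\item[(ii)] For every $s<3$, $\|\bu-\Lambda\theta\|_s$ is bounded on $\cA_r$. The part of $\cA$ lying over a compact subset of $L^2$ is compact in $\h^2\times L^2$. In particular, each fiber is compact in $\h^2$.

\item[(iii)] On $\cA$, the semigroup extends to a group $(S(t))_{t\in\nR}$ that is jointly continuous for the norm of $\h^2\times L^2$. On $\cA_r$, each $S(t)$ is H\"older continuous with exponent $e^{-C_r|t|}$ for the norm of $H\times\h^{-1}$.

\item[(iv)] Let $X\subset H\times L^2$ be bounded, with $\|\theta_0\|\le r$ on $X$. For all $s<3$ and $\epsilon>0$, $\cA_r$ attracts $X$ in the norm $\|\bu-\Lambda\theta\|_s+\|\theta\|_{-\epsilon}$. In particular, the velocity is attracted in $\h^{2-\epsilon}$. Moreover,
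\[
\limsup_{t\to\infty}\dist_{\h^2\times L^2}(S(t)X,\cA_r)\le\sup_{\|\theta\|\le r}\diam_{\h^2}\cA(\theta).
\]

\item[(v)] For all $(\bu_1,\theta_1),(\bu_2,\theta_2)\in\cA_r$ and $N\ge2$,
\begin{equation}\label{approxgraph}
\|\bu_1-\bu_2\|\le2\|P_N(\bu_1-\bu_2)\|+4\|\theta_1-\theta_2\|_{-1}+C_re^{-c_rN^2}.
\end{equation}
Consequently, $\log\mathcal N_\epsilon(\cA(\theta))\le C_r\log^2(1/\epsilon)$ whenever $\|\theta\|\le r$ and $0<\epsilon\le\frac12$.

\item[(vi)] (Determining modes) Given $2<q<\infty$ and $R>0$, there is $N=N(r,q,R)$ with the following property. Suppose that two complete trajectories in $\cA_r$ satisfy $\theta_1(0)=\theta_2(0)$, $\|\theta_1(0)\|_{L^q}\le R$, and $P_N\bu_1(t)=P_N\bu_2(t)$ for all $t\le0$. Then they coincide.

\item[(vii)] $\displaystyle\lim_{n\to\infty}n\,\wid_n(P_{\bu}\cA_r)=2r$.

\item[(viii)] For all $\theta$ in an open dense subset of $L^2$, no point of $\cA$ with temperature $\theta$ is a steady state.
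\end{itemize}
\end{theorem}

The proof uses Section \ref{sec_BU} and three lemmas.

\subsection{Auxiliary Lemmas}

The transport equation can be solved in either direction of time. This allows us to prescribe the velocity at the beginning of an interval and the temperature at its end.

\begin{lemma}\label{lem_bvp}
Let $\theta_*\in L^2$ with $\|\theta_*\|\le r$, and let $T>0$. There is $\theta_0\in L^2$, with the same distribution function as $\theta_*$, such that $P_\theta S(T)(\mathbf 0,\theta_0)=\theta_*$.
\end{lemma}

\begin{proof}
The set
\[
\mathcal K=\{\bb\in C([0,T];H):\|\bb(t)\|_1\le r\text{ for all }t\}
\]
is non-empty, closed and convex in $C([0,T];H)$. For $\bb\in\mathcal K$, let $\theta_{\bb}$ be the solution, given by Proposition \ref{prop_DL}, of
\begin{equation}\label{backtr}
\partial_t\theta_{\bb}+\nabla\cdot(\theta_{\bb}\bb)=0,\qquad\theta_{\bb}(T)=\theta_* .
\end{equation}
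Let $\Gamma\bb=\bu$ be the solution of
\begin{equation}\label{forwNS}
\bu'+A\bu+B(\bu,\bu)=P_\sigma(\theta_{\bb}\be_2),\qquad\bu(0)=\mathbf 0 .
\end{equation}
Since $\|\theta_{\bb}(t)\|\le r$, \eqref{energy} gives $\|\bu(t)\|_1\le r$. Thus $\Gamma\mathcal K\subset\mathcal K$. From \eqref{forwNS}, $\|\bu'\|_{-1}\le2r+Cr^2$, so
\[
\|\bu(t)-\bu(s)\|^2\le\|\bu(t)-\bu(s)\|_1\|\bu(t)-\bu(s)\|_{-1}\le C_r|t-s| .
\]
As $V$ embeds compactly in $H$, the Arzel\`a--Ascoli theorem shows that $\Gamma\mathcal K$ is relatively compact.

To see that $\Gamma$ is continuous, let $\bb_n\to\bb$ in $\mathcal K$. Every subsequence has a further subsequence along which $\theta_{\bb_n}\to\vartheta$ weak-$*$ in $L^\infty(0,T;L^2)$ and $\Gamma\bb_n\to\bu$ in $\mathcal K$. Because $\bb_n$ converges strongly, we can pass to the limit in the weak form of \eqref{backtr}, final datum included. So $\vartheta=\theta_{\bb}$ by Proposition \ref{prop_DL}. Because $\Gamma\bb_n$ converges strongly, we can also pass to the limit in the weak form of \eqref{forwNS}. So $\bu=\Gamma\bb$ by uniqueness for the Navier--Stokes equation. Hence $\Gamma\bb_n\to\Gamma\bb$.

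By Schauder's theorem, $\Gamma$ has a fixed point $\bu$. The pair $(\bu,\theta_{\bu})$ solves \eqref{Bouss} on $[0,T]$ in the class of Theorem \ref{thm_wp}, and we take $\theta_0=\theta_{\bu}(0)$.
\end{proof}

The next lemma is a cone inequality. The function $h$ is that of Lemma \ref{lem_diff}.

\begin{lemma}\label{lem_cone}
There is an absolute constant $C_0$ with the following property. Let $\kappa\ge\max\{1,C_0r\}$ and $\delta\ge0$. Suppose that two solutions are $r$-regular on an interval and satisfy there
\begin{equation}\label{conehyp}
\|\bw\|_1\ge\kappa\|\bw\|,\qquad |h|\le\frac{\kappa^2}{16}(d+\|\bw\|_1)+\delta .
\end{equation}
Then, on that interval, with $\Psi:=\kappa^2\|\bw\|^2-8d^2$,
\begin{equation}\label{cone}
(\|\bw\|^2)'\le-\|\bw\|_1^2+2d^2,\qquad \Psi'+\frac{\kappa^2}{2}\Psi\le128\,\delta^2 .
\end{equation}
If the interval is $(-\infty,0]$, then $\Psi(0)\le256\,\delta^2$.
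\end{lemma}

\begin{proof}
Test the equation for $\bw$ with $\bw$. By \eqref{interp}, for $C_0$ large,
\begin{align*}
\tfrac12(\|\bw\|^2)'+\|\bw\|_1^2&=-\ip{B(\bw,\bu_2)}{\bw}+\ip{\rho\be_2}{\bw}\\
&\le Cr\kappa^{-1}\|\bw\|_1^2+d\,\|\bw\|_1\le\tfrac12\|\bw\|_1^2+d^2 .
\end{align*}
This is the first inequality. By \eqref{conehyp} and Young's inequality,
\[
-8(d^2)'\le\kappa^2d^2+\kappa^2d\,\|\bw\|_1+16\,\delta d
\le2\kappa^2d^2+\frac{\kappa^2}{2}\|\bw\|_1^2+128\,\delta^2 .
\]
Adding $\kappa^2$ times the first inequality gives $\Psi'\le-\frac{\kappa^2}{2}(\|\bw\|_1^2-8d^2)+128\,\delta^2$, and the second inequality follows. The last assertion follows from Gr\"onwall's inequality, since $\Psi$ is bounded.
\end{proof}

Extra integrability of the temperature removes the logarithmic loss in Lemma \ref{lem_diff}. The following statement is proved in Section \ref{app_Lq}.

\begin{lemma}\label{lem_Lq}
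Let $2<q<\infty$ and $\alpha=1-2/q$. If two $r$-regular solutions satisfy $\|\theta_i\|_{L^q}\le R$ for $i=1,2$, then $\|\nabla\bu_i\|_{L^\infty}\le K$ and $|h|\le K(d+\|\bw\|_1)$, where
\begin{equation}\label{defK}
K=K(r,q,R):=C_q\inf_{N\ge2}\big(M_r\sqrt{\log N}+RN^{-\alpha}\big).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main} (i)]
Let $\|\theta_*\|\le r$. Lemma \ref{lem_bvp} with $T=n$ gives points $y_n\in B_r$ such that $S(n)y_n=(\bu_n,\theta_*)$. By \eqref{absorb}, a subsequence of $(\bu_n)$ converges weakly in $H$ to some $\bu_*$. Then $(\bu_*,\theta_*)\in\cA_r$ by the definition of $\cA_r$. In view of \eqref{Ar}, this proves all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (ii)]
The bound follows from \eqref{Ar} and Lemma \ref{lem_reg}. Let $(\bu_n,\theta_n)\in\cA$ with $\theta_n\to\theta$ in $L^2$. By \eqref{Ar}, the sequence lies in a single $\cA_{r'}$. So $\bu_n-\Lambda\theta_n$ is bounded in $\h^{5/2}$, and a subsequence converges in $\h^2$. Also $\Lambda\theta_n\to\Lambda\theta$ in $\h^2$. Thus a subsequence of $(\bu_n,\theta_n)$ converges in $\h^2\times L^2$. Its limit belongs to the weakly closed set $\cA_{r'}$.
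\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iii)]
For $t\ge0$, $S(t)$ maps $\cA_r$ onto itself by \eqref{Ar}, and it is injective by Theorem \ref{thm_BU}. Hence it extends to a group. The second inequality in \eqref{logdir} reads
\[
\frac{E(t)}{32M_r^2}\le\Big(\frac{E(0)}{32M_r^2}\Big)^{\exp(-C_r|t|)} .
\]
Since $\sqrt E$ is comparable to $\|\bw\|+\|\rho\|_{-1}$, this is the H\"older estimate.

Now let $t_n\to t$, and let $y_n\to y$ in $\cA$ for the norm of $\h^2\times L^2$. The H\"older estimate and the continuity of the trajectory through $y$ give $S(t_n)y_n\to S(t)y$ in $H\times\h^{-1}$. The $L^2$ norms of the temperatures converge, because they are conserved. So the temperatures converge in $L^2$. The corrected velocities converge in $H$ and are bounded in $\h^{5/2}$, so they converge in $\h^2$. Hence $S(t_n)y_n\to S(t)y$ in $\h^2\times L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iv)]
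Let $(\bu_n,\theta_n)\in S(t_n)X$ with $t_n\to\infty$. Since $S(t_X)X\subset B_r$, a subsequence converges weakly to a point $(\bu,\theta)\in\cA_r$. By Remark \ref{rem_reg}(a), $\bu_n-\Lambda\theta_n$ is eventually bounded in $\h^{s'}$ for $s<s'<3$. By compactness of the Sobolev embeddings, this subsequence converges in the stated norm. As the original sequence was arbitrary, $X$ is attracted.

By (i), we may choose $\widetilde\bu_n\in\cA(\theta_n)$. Along a further subsequence, $\widetilde\bu_n$ converges weakly to some $\widetilde\bu\in\cA(\theta)$. By \eqref{samefiber}, $\bu_n-\widetilde\bu_n$ is bounded in $\h^{5/2}$ for large $n$. Therefore
\[
\dist_{\h^2\times L^2}\big((\bu_n,\theta_n),\cA_r\big)\le\|\bu_n-\widetilde\bu_n\|_2\longrightarrow\|\bu-\widetilde\bu\|_2\le\diam_{\h^2}\cA(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (v)]
We may assume that the two points are distinct. Let $\gamma$ be the constant in the first inequality of \eqref{logdir}. Then
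\[
\|\bz-P_N\bz\|^2\le N^{-2}\|\bz\|_1^2\le\gamma N^{-2}\ell E,\qquad \|\bw\|\le\|\bz\|+d\le\sqrt{2E}.
\]
If $\gamma\ell\le N^2/2$, then $E\le2(\|P_N\bz\|^2+d^2)$, and so
\[
\|\bw\|\le2\|P_N\bz\|+2d\le2\|P_N\bw\|+4d .
\]
Otherwise, $\|\bw\|\le\sqrt{2E}=8M_re^{-\ell/2}\le8M_re^{-N^2/(4\gamma)}$. This proves \eqref{approxgraph}.

Given $0<\eta\le\frac12$, choose $N\ge2$ with $N^2\le C_r\log(1/\eta)$ such that the last term of \eqref{approxgraph} is at most $\eta$. The set $P_N\cA(\theta)$ lies in a ball of radius $r$ in a space of dimension at most $CN^2$. It can therefore be covered by at most $(1+4r/\eta)^{CN^2}$ sets of diameter at most $\eta$. By \eqref{approxgraph}, their preimages in $\cA(\theta)$ have $H$-diameter at most $3\eta$. By \eqref{samefiber}, they have $\h^2$-diameter at most $C_r\eta^{1/5}$. Taking $\eta=c_r\epsilon^5$ gives the entropy bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (vi)]
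By Proposition \ref{prop_DL}, $\|\theta_i(t)\|_{L^q}\le R$ for all $t$. Let $K$ be given by \eqref{defK}, and put $N=\max\{2,C_0r,4\sqrt K\}$. Since $P_N\bw=0$ for $t\le0$, Lemma \ref{lem_Lq} shows that \eqref{conehyp} holds on $(-\infty,0]$ with $\kappa=N$ and $\delta=0$. As $d(0)=0$, Lemma \ref{lem_cone} gives $N^2\|\bw(0)\|^2=\Psi(0)\le0$. The trajectories thus meet at $t=0$, and they coincide by (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (vii)]
Put $U=P_{\bu}\cA_r$, $Y=\{\Lambda\theta:\|\theta\|\le r\}$ and $Z=\{\bv\in H:\|\bv\|_{5/2}\le M_r\}$. Then $U\subset Y+Z$, and (i) gives $Y\subset U+Z$. Widths satisfy $\wid_{n+m}(Y_1+Y_2)\le\wid_n(Y_1)+\wid_m(Y_2)$. Hence, for $m<n$,
\begin{equation}\label{widths}
\wid_{n+m}(Y)-\wid_m(Z)\le\wid_n(U)\le\wid_{n-m}(Y)+\wid_m(Z).
\end{equation}
The $m$-th eigenvalue of $A$ is at least $cm$, so $\wid_m(Z)\le C_rm^{-5/4}$.

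The operator $\Lambda$ maps the real Fourier basis of $L^2$ to an orthogonal family. Its singular values are the numbers $|k_1|/|\bk|^3$, one for each $\bk\in\nZ^2\setminus\{0\}$. Such a number exceeds $\epsilon$ exactly when $\sqrt\epsilon\,\bk$ lies in the region $\{\bx\in\nR^2:|\bx|^3<|x_1|\}$. This region is bounded and Jordan measurable, with area $\frac12\int_0^{2\pi}|\cos\phi|\,d\phi=2$. The number of singular values above $\epsilon$ is therefore asymptotic to $2/\epsilon$, and the $n$-th largest one satisfies $\sigma_n\sim2/n$. The widths of an ellipsoid are its semi-axes, so $\wid_n(Y)=r\sigma_{n+1}\sim2r/n$. Now take $m=\lceil n^{9/10}\rceil$ in \eqref{widths}. Then $m=o(n)$ and $\wid_m(Z)=O(n^{-9/8})$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (viii)]
Let $\Sigma$ be the set of temperatures of steady states. Suppose that $(\bu_n,\theta_n)$ are steady states and that $\theta_n\rightharpoonup\theta$ in $L^2$. By (ii), $(\bu_n)$ is bounded in $\h^2$, so a subsequence converges uniformly to some $\bu$. By weak continuity of $S(t)$, the pair $(\bu,\theta)$ is steady. In particular, $\Sigma$ is closed.

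Suppose that $\theta$ is an interior point of $\Sigma$. For some $\epsilon>0$, all the functions $\theta_n=\theta+\epsilon(\cos nx_1+\cos nx_2)$ lie in $\Sigma$. Let $\bu_n$ and $\bu$ be as above. Testing $\nabla\cdot(\theta_n\bu_n)=0$ with $n^{-1}\phi\sin nx_j$, where $\phi$ is smooth and $j\in\{1,2\}$, gives
\[
\int_\Omega(\bu_n)_j\,\phi\,\theta_n\cos nx_j\,d\bx=O(1/n).
\]
The functions $\theta_n\cos nx_j$ converge weakly to the constant $\epsilon/2$. Hence $\int_\Omega u_j\phi\,d\bx=0$, and so $\bu=\mathbf 0$. The steady momentum equation now gives $P_\sigma(\theta\be_2)=0$, that is, $\partial_{x_1}\theta=0$. The interior of $\Sigma$ is thus an open set contained in a proper subspace of $L^2$, so it is empty.
\end{proof}

% =====================================================================
\section{Strong Attraction at Small Grashof Numbers}\label{sec_small}
% =====================================================================

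Since the temperature is not smoothed, there is no reason for a trajectory to be precompact in $H\times L^2$. This does not prevent attraction in norm. By Theorem \ref{thm_main}(i), a solution can be compared at each instant with a point of $\cA$ that has exactly the same temperature. Below, $t_X$ is the time from Remark \ref{rem_reg}(a).

\begin{theorem}\label{thm_small}
There are absolute constants $r_0,c,C>0$ such that, for $0<r\le r_0$, the following holds.
\begin{itemize}
\item[(i)] If $\|\theta\|\le r$, then $\diam_{\h^2}\cA(\theta)\le Ce^{-c/r^2}$. If $X\subset H\times L^2$ is bounded and $\|\theta_0\|\le r$ on $X$, then
\[
\dist_{\h^2\times L^2}(S(t)X,\cA_r)\le C\big(e^{-(t-t_X)/20}+e^{-c/r^2}\big),\qquad t\ge t_X .
\]
\end{itemize}
Moreover, for each $q\in(2,\infty)$ there is $c_q>0$ with the following property. Let $R>0$ satisfy
\begin{equation}\label{small}
r^2\log(2+R)\le c_q,
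\end{equation}
and put $\Theta=\{\theta\in L^2:\|\theta\|\le r,\ \|\theta\|_{L^q}\le R\}$. Then:
\begin{itemize}
\item[(ii)] For $\theta\in\Theta$, the fiber $\cA(\theta)$ consists of one point $\Phi(\theta)$, and
\[
\|\Phi(\theta_1)-\Phi(\theta_2)\|\le\sqrt8\,\|\theta_1-\theta_2\|_{-1},\qquad\theta_1,\theta_2\in\Theta .
\]
\item[(iii)] Every solution starting in a bounded set $X\subset H\times\Theta$ satisfies
\[
\dist_{\h^2\times L^2}\big((\bu(t),\theta(t)),\cA_r\big)\le\|\bu(t)-\Phi(\theta(t))\|_2\le Ce^{-(t-t_X)/20},\qquad t\ge t_X .
\]
\item[(iv)] (Strong tracking) For every solution starting in $H\times\Theta$, there is a complete trajectory $(\widetilde\bu,\widetilde\theta)$ in $\cA_r$ such that, as $t\to\infty$,
\begin{align}
\|\bu(t)-\widetilde\bu(t)\|+\|\theta(t)-\widetilde\theta(t)\|_{-1}&=O(e^{-3t/8}),\label{track1}\\
\|\bu(t)-\widetilde\bu(t)\|_2+\|\theta(t)-\widetilde\theta(t)\|&\longrightarrow0 .\label{track2}
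\end{align}
The temperatures $\theta$ and $\widetilde\theta$ have the same distribution function.
\end{itemize}
\end{theorem}

\begin{proof}
Take $r_0\le\min\{1,1/C_0\}$, so that $M_r\le Cr$. We apply Lemma \ref{lem_cone} with $\kappa=1$. The first condition in \eqref{conehyp} is then the Poincar\'e inequality.

\emph{(i)} By \eqref{h2}, there is an absolute constant $C_1$ such that any two $r$-regular solutions satisfy
\[
|h|\le C_1r\sqrt{\log N}\,(d+\|\bw\|_1)+C_1/N,\qquad N\ge2 .
\]
Choose $\log N=(16C_1r)^{-2}$, which is admissible if $r_0$ is small. Then \eqref{conehyp} holds with $\delta=C_1/N\le Ce^{-c/r^2}$. For two points of the same fiber, Lemma \ref{lem_cone} gives $\|\bw\|\le16\,\delta$. The diameter bound follows from \eqref{samefiber}.

Next, consider a solution $(\bu,\theta)$ starting in $X$, and let $T\ge t_X$. By Theorem \ref{thm_main}(i), there is a complete trajectory $y^T$ in $\cA_r$ whose temperature at time $T$ is $\theta(T)$. For this pair of solutions, $d(T)=0$ and $\|\bw(t_X)\|\le3r$. Hence \eqref{cone} gives
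\[
\|\bw(T)\|^2=\Psi(T)\le9r^2e^{-(T-t_X)/2}+256\,\delta^2 .
\]
By \eqref{samefiber},
\begin{equation}\label{attr}
\|\bw(T)\|_2\le C\big(e^{-(T-t_X)/20}+\delta^{1/5}\big),
\end{equation}
which proves (i).

\emph{(ii) and (iii).} Let $C_q$ be the constant in \eqref{defK}, and choose $N$ there by $N^\alpha=(1+32C_q)(2+R)$. Then $C_qRN^{-\alpha}\le\frac1{32}$, and $\log N$ is at most $\log(2+R)$ times a constant depending on $q$. So $K\le\frac1{16}$ if $c_q$ in \eqref{small} is small enough. Membership of the temperature in $\Theta$ is preserved in both directions of time. By Lemma \ref{lem_Lq}, \eqref{conehyp} therefore holds with $\kappa=1$ and $\delta=0$ for any two $r$-regular solutions with temperatures in $\Theta$. For complete trajectories, Lemma \ref{lem_cone} gives $\|\bw\|^2\le8d^2$. Together with Theorem \ref{thm_main}(i), this proves (ii). Estimate \eqref{attr} now holds with $\delta=0$, which is (iii).

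\emph{(iv)} Shift time so that the solution is $r$-regular on $[0,\infty)$, and compare it again with $y^T$. By \eqref{cone}, $e^{t/2}\Psi(t)$ is non-increasing. Since $\Psi(T)\ge0$, we have $8d^2\le\|\bw\|^2$ on $[0,T]$. The first inequality in \eqref{cone} then gives $(\|\bw\|^2)'\le-\frac34\|\bw\|^2$, so
\[
\sqrt8\,d(t)\le\|\bw(t)\|\le3re^{-3t/8},\qquad0\le t\le T .
\]
Along a sequence $T_n\to\infty$, $y^{T_n}(0)$ converges weakly to a point of $\cA_r$. Its temperature lies in $\Theta$, which is closed and convex. Let $(\widetilde\bu,\widetilde\theta)$ be the complete trajectory in $\cA_r$ that passes through this point at time $0$. Weak continuity of $S(t)$ and weak lower semicontinuity of the norms give \eqref{track1}.

To obtain \eqref{track2} we argue as in Cook's method from scattering theory. By Lemma \ref{lem_Lq}, $\bu$ and $\widetilde\bu$ are Lipschitz in space with constant $\frac1{16}$. Their flow maps $\varphi_t$ and $\widetilde\varphi_t$ preserve measure. These maps and their inverses have Lipschitz constant at most $e^{t/16}$. By Proposition \ref{prop_DL}, $\theta(t)\circ\varphi_t=\theta(0)$ and $\widetilde\theta(t)\circ\widetilde\varphi_t=\widetilde\theta(0)$. Put
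\[
\psi_t=\varphi_t^{-1}\circ\widetilde\varphi_t,\qquad
\zeta_t=\big(\theta(t)-\widetilde\theta(t)\big)\circ\widetilde\varphi_t=\theta(0)\circ\psi_t-\widetilde\theta(0).
\]
By \eqref{track1} and Agmon's inequality, $\|\bu(t)-\widetilde\bu(t)\|_{L^\infty}\le Ce^{-3t/16}$. Fix $\bx\in\Omega$ and $t\ge0$. The curves $s\mapsto\widetilde\varphi_s(\bx)$ and $s\mapsto\varphi_s(\psi_t(\bx))$ are particle paths of $\widetilde\bu$ and $\bu$, and they agree at $s=t$. By Gr\"onwall's inequality, they stay within $Ce^{-3t/16}$ of each other for $t\le s\le t+1$. Applying $\varphi_s^{-1}$, we find
\[
\sup_{\bx\in\Omega}\dist\big(\psi_s(\bx),\psi_t(\bx)\big)\le Ce^{-t/8},\qquad t\le s\le t+1 .
\]
Hence $\psi_t$ converges uniformly as $t\to\infty$. So $\phi\circ\psi_t$ converges in $L^2$ for every continuous $\phi$. Composition with $\psi_t$ is an isometry of $L^2$, so by density the same is true for $\phi=\theta(0)$. Thus $\zeta_t$ converges in $L^2$. Its limit is zero, because for smooth $\phi$,
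\[
|\ip{\zeta_t}{\phi}|=\big|\big\langle\theta(t)-\widetilde\theta(t),\phi\circ\widetilde\varphi_t^{-1}\big\rangle\big|
\le\|\theta(t)-\widetilde\theta(t)\|_{-1}\,e^{t/16}\|\nabla\phi\|\longrightarrow0 .
\]
Therefore $\|\theta(t)-\widetilde\theta(t)\|=\|\zeta_t\|\to0$. The difference of the corrected velocities tends to zero in $H$ and is bounded in $\h^{5/2}$, so \eqref{track2} follows. Finally, $\widetilde\theta(0)$ is the $L^2$ limit of the rearrangements $\theta(0)\circ\psi_t$, and hence has the same distribution function as $\theta(0)$.
\end{proof}

\begin{remark}
Condition \eqref{small} allows the $L^q$ norm of the temperature to be exponentially large in $r^{-2}$. In this regime, the part of $\cA$ over $\Theta$ is an infinite-dimensional analogue of an inertial manifold. The dynamics on it is given by the single scalar equation $\partial_t\theta+\Phi(\theta)\cdot\nabla\theta=0$.
\end{remark}

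% =====================================================================
\section{Open Questions}\label{sec_open}
% =====================================================================

The results above identify the temperature projection of $\cA$ and bound the size of its fibers. We have not been able to decide the following points.
\begin{itemize}
\item[(i)] Do the fibers have finite fractal dimension? This would require replacing $\log^2(1/\epsilon)$ by $\log(1/\epsilon)$ in Theorem \ref{thm_main}(v).
\item[(ii)] Can a fiber contain more than one point? By Theorem \ref{thm_main}(iv), attraction in the norm of $\h^2\times L^2$ can fail only if this happens. We do not know whether attraction in that norm holds at large Grashof number.
\item[(iii)] Can the $L^q$ hypothesis be removed from Theorem \ref{thm_main}(vi) and from Theorem \ref{thm_small}(ii)--(iv)?
\end{itemize}

% =====================================================================
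\section{Appendix}\label{sec_app}
% =====================================================================

\subsection{Smoothing of the Corrected Velocity}\label{app_reg}

\begin{proof}[Proof of Lemma \ref{lem_reg}]
Equation \eqref{veq} holds for each Fourier coefficient, so Duhamel's formula applies on $[t-\tau,t]$. We have $\|\bv\|\le3r$, and $\|e^{-tA}\phi\|_s\le C_{s,\sigma}t^{-(s-\sigma)/2}\|\phi\|_\sigma$ for $s\ge\sigma$. Hence, for $\max\{0,\sigma\}\le s<\sigma+2$,
\begin{equation}\label{duhamel}
\|\bv(t)\|_s\le C_{s,\sigma,\tau}\Big(r+\sup_{[t-\tau,t]}\|\bF\|_\sigma\Big).
\end{equation}
We use this three times, together with $\|\bu\|_s\le\|\bv\|_s+r$ for $s\le2$.

First, the embeddings $\h^1\subset L^8$ and $L^{8/5}\subset\h^{-1/4}$ give
\[
\|\bF\|_{-1/4}\le C\|\bu\|_{L^8}(\|\bu\|_1+\|\theta\|)\le Cr^2 .
\]
So $\|\bu\|_{3/2}\le C_\tau r(1+r)$ for $t\ge t_0+\tau$.

Second, the Sobolev space of order $3/2$ is an algebra contained in $L^\infty$, and $B(\bu,\bu)=P_\sigma\nabla\cdot(\bu\otimes\bu)$. For $t\ge t_0+\tau$ we obtain
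\[
\|\bF\|_{1/2}\le C\|\bu\|_{3/2}(\|\bu\|_{3/2}+\|\theta\|)\le C_\tau r^2(1+r)^2 .
\]
So $\|\bu\|_2\le C_\tau r(1+r)^3$ for $t\ge t_0+2\tau$.

Third, in the same way, $\|\bF\|_1\le C\|\bu\|_2(\|\bu\|_2+\|\theta\|)\le C_\tau r^2(1+r)^6$ for $t\ge t_0+2\tau$. Now \eqref{duhamel} with $\sigma=1$ proves the lemma for $1\le s<3$, and hence also for smaller $s$.
\end{proof}

\subsection{Temperatures with Higher Integrability}\label{app_Lq}

\begin{proof}[Proof of Lemma \ref{lem_Lq}]
Fix $N\ge2$, and let $\phi=\nabla\Lambda\theta_i$. Then $\|\phi\|_1\le r$. By the Calder\'on--Zygmund and Morrey inequalities, $\|\phi\|_{C^\alpha}\le C_qR$. Smoothing with the heat semigroup, and estimating the smooth part as in \eqref{BG}, we get
\[
\|\phi\|_{L^\infty}\le\|e^{\triangle/N^2}\phi\|_{L^\infty}+\|\phi-e^{\triangle/N^2}\phi\|_{L^\infty}
\le Cr\sqrt{\log N}+C_qRN^{-\alpha}.
\]
Also $\|\nabla\bv_i\|_{L^\infty}\le C\|\bv_i\|_{5/2}\le CM_r$. This gives the bound on $\nabla\bu_i=\nabla\bv_i+\phi$.

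By H\"older's inequality, \eqref{BG} and the embedding $\h^{1-\alpha}\subset L^{2/\alpha}$,
\[
\|\theta_2\bw\|\le r\|P_N\bw\|_{L^\infty}+R\|\bw-P_N\bw\|_{L^{2/\alpha}}
\le\big(Cr\sqrt{\log N}+C_qRN^{-\alpha}\big)\|\bw\|_1 .
\]
The bound on $h$ now follows from \eqref{h0}.
\end{proof}

\end{document}
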